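\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcounter{openq}
\newenvironment{openq}{\refstepcounter{openq}\begin{tcolorbox}[colback=gray!7,colframe=black]\textbf{Open Question \theopenq:}}{\end{tcolorbox}}

\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OC}{\textsc{OrderedCapture}}
\newcommand{\CC}{\textsc{ChainCapture}}

\title{\textbf{Optimal Coverage Lotteries and\\ Priority Clustering with Outliers}}
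\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A planner opens $k$ facilities, and every client has her own radius within which she wishes to be served. When this cannot be done for everyone, the planner may serve as many clients as possible (\emph{priority $k$-supplier with outliers}), or draw the facilities at random so that each client is served with a prescribed probability (\emph{chance $k$-coverage}). Both problems lead to the same linear program, and rounding it stretches the radii by some factor. A stretch of $3$ is unavoidable, while the best upper bound we know of is $1+3\sqrt3\approx 6.196$.

We prove that stretch $3$ suffices. Every fractional choice of $k$ facilities is the marginal vector of a lottery over sets of exactly $k$ facilities under which each client's distance is stochastically dominated by three times her fractional distance. In particular, the integrality gap is exactly $3$. In polynomial time, we obtain stretch $3$ with one extra facility or with a $1-\varepsilon$ loss in coverage, and stretch $2+\sqrt5\approx4.236$ with neither. The last result adapts an idea that Kalayc{\i} and Micha (2026) used for citizens' assemblies: move the anchor of a chain only when the radius shrinks by a constant factor.

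\section{Introduction}

People differ in how far they can travel to a clinic or a polling station. The priority versions of the $k$-center and $k$-supplier problems~\cite{Ple87,HS86} model this by giving each client $v$ a radius $r_v$. If $k$ facilities cannot meet all these demands, one response is to declare a few clients outliers~\cite{CKMN01,BCCN21}. Another, which avoids excluding the same people every time, is to use a lottery that offers each client her own probability of service~\cite{HLPST19}.

Either difficulty is well understood in isolation. If everyone must be served, or if all radii are equal, the natural linear program can be rounded by stretching the radii by a factor of $3$, and this is optimal. When individual radii and partial coverage occur together, the known factors are larger. Harris et al.~\cite{HLPST19} and Bajpai et al.~\cite{BCCN21} obtained $9$, and Chekuri and Song~\cite{CS24} improved the factor for outliers to $1+3\sqrt3$. This leaves the following question.
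\begin{quote}
\emph{Does combining individual radii with partial coverage force a larger stretch than either requirement does alone?}
\end{quote}

\paragraph{Coverage Lotteries.}
As a small example, take four sites and $k=2$. For each of the six pairs of sites, place a client of radius $1$ at distance $1$ from both sites in the pair and at distance $3$ from the other two. Opening half of every site gives every client a full unit within her radius. Yet any two sites that we really open leave the client of the complementary pair at distance $3$.

In general, we are given a fractional opening $x_f\in[0,1]$ for each facility $f$, with total $k$. We seek a random set $K$ of facilities with the properties below, for a stretch $\beta$ that is as small as possible.
\begin{enumerate}
\item \textit{Exact Size:} $K$ always contains $k$ facilities.
\item \textit{Exact Marginals:} Facility $f$ belongs to $K$ with probability $x_f$.
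\item \textit{Proportional Coverage:} For every client $v$ and every $r\ge0$, if the openings within distance $r$ of $v$ sum to $y$, then $K$ has a facility within distance $\beta r$ of $v$ with probability at least $\min\{1,y\}$.
\end{enumerate}

\paragraph{Technical Challenge and Our Contributions.}
The two classical rounding procedures select disjoint balls in incompatible orders. Individual radii call for processing the smallest ball first, and partial coverage calls for processing the best-covered ball first. Earlier algorithms reconcile the two by passing clients along sequences of overlapping balls, and they pay for the whole sequence.

Our approach instead resembles an idea of Kalayc{\i} and Micha~\cite{KM26}. To make every prefix of a sequence of panels representative, they run Greedy Capture separately for each quota and then link the groups found in different runs. A group is served through an overlapping group of no larger radius, and the anchor of a chain moves only when the radius shrinks by a constant factor. In our setting the quota is the price of a facility, which its group of clients must pay. No quota need produce exactly $k$ groups on its own, and the task is to move between quotas without skipping over $k$.

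In Section~\ref{sec:warmup}, we link the runs at two nearly equal quotas. This gives stretch $3$ in polynomial time, using $k+1$ facilities.

In Section~\ref{sec:exact}, we link the runs at a carefully chosen quota and remove the extra facility. The three properties above can therefore always be achieved with $\beta=3$, which answers the question in the negative. The integrality gap is exactly $3$, for the $k$-center version as well. With exactly $k$ facilities and stretch $3$, a $1-\varepsilon$ fraction of every coverage probability can be delivered in polynomial time. At any smaller stretch, no fraction above $1-1/e$ can be guaranteed.

In Section~\ref{sec:chain}, we use the shrinking-radius rule to follow a single solution through all quotas in linearly many steps. The result is a combinatorial $(2+\sqrt5)$-approximation for priority $k$-supplier with outliers, and lotteries of the same stretch, with no loss in size or coverage. The stretch is $3$ when the radii are powers of two. For general radii, we do \emph{not} obtain stretch $3$, exact size, exact coverage and polynomial time all at once; our theorems give any three of the four.

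\paragraph{Related Work.}
For equal radii, Charikar et al.~\cite{CKMN01} gave a $3$-approximation with outliers, and Chakrabarty et al.~\cite{CGK20} obtained the factor $2$ for $k$-center. Harris et al.~\cite{HLPST19} introduced chance $k$-coverage. They achieved stretch $3$ when either all radii or all probabilities are equal, stretch $9$ in general, and stretch $1$ at the cost of a factor $1-1/e$ in the probabilities. Priority clustering with outliers was introduced in~\cite{BCCN21}, and the closest result to ours is that of~\cite{CS24}. Chains of geometrically shrinking balls appear in all three of these papers, and also in the iterative rounding of Krishnaswamy et al.~\cite{KLS18}.

Greedy Capture is due to Chen et al.~\cite{CFLM19}. Our version with payments is a dual ascent in the sense of Jain and Vazirani~\cite{JV01}. Archer et al.~\cite{ARS03} used a continuous variant of their algorithm to reach exactly $k$ facilities, and so bounded the integrality gap of $k$-median by $3$. Ahmadian et al.~\cite{ANSW20} moved between nearby dual solutions through maximal independent sets whose size falls by at most one per step. We borrow that device in Sections~\ref{sec:warmup} and~\ref{sec:exact}. The passage from weighted guarantees to lotteries follows Carr and Vempala~\cite{CV02}.

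\section{Preliminaries}\label{sec:prelim}

An instance has a finite set $F$ of facilities and a set $C$ of $n$ clients in a metric space with distance $d$, a radius $r_v\ge0$ for each client, and an integer $1\le k\le|F|$. Distinct facilities occupy distinct points, but clients may share a point with each other or with a facility. For a vector $y$ we write $y(S)=\sum_{i\in S}y_i$. In statements about running time, all data are rational. Let
\[
F_v=\{f\in F: d(v,f)\le r_v\},\qquad C_f=\{v\in C: f\in F_v\},\qquad
\Cov_\beta(K)=\{v\in C: d(v,K)\le\beta r_v\},
\]
where $d(v,\emptyset)=\infty$. Clients $u$ and $v$ are \emph{neighbors} if $F_u\cap F_v\ne\emptyset$.

A \emph{fractional selection} is a vector $x\in[0,1]^F$ with $x(F)=k$. It gives client $v$ the \emph{fractional coverage}
\[
p_v=\min\{1,x(F_v)\}.
\]
Throughout, $x$ is an arbitrary fractional selection. A client with $F_v=\emptyset$ has $p_v=0$, so we discard such clients.

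\paragraph{Coverage Problems.}
\begin{definition}[Priority $k$-Supplier with Outliers~\cite{BCCN21}]
Given positive radii and an integer $m$, find the smallest $t$ for which some set $K$ of $k$ facilities has $|\Cov_t(K)|\ge m$. The case $F=C$ is \emph{priority $k$-center with outliers}.
\end{definition}
The natural relaxation asks for the smallest $t$ at which some fractional selection has $\sum_vp_v\ge m$ for the radii $tr_v$. Both optima are among the ratios $d(v,f)/r_v$, so the relaxation can be solved by polynomially many linear programs. The \emph{integrality gap} is the supremum of the ratio of the two optima.

\begin{definition}[Chance $k$-Coverage~\cite{HLPST19}]
We are given targets $q_v\in[0,1]$, with the promise that some lottery over sets of $k$ facilities has $\Pr[v\in\Cov_1(K)]\ge q_v$ for all $v$. A solution with \emph{stretch} $\beta$ is a lottery over sets of $k$ facilities with $\Pr[v\in\Cov_\beta(K)]\ge q_v$ for all $v$.
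\end{definition}
The marginals of the promised lottery form a fractional selection with $p\ge q$, so a linear program finds such a selection.

We treat both problems through one deterministic statement. Given nonnegative integer weights $w$ on the clients, we look for a set $K$ with
\begin{equation}\label{eq:goal}
w(\Cov_\beta(K))\ \ge\ w\cdot p=\sum_{v\in C}w_vp_v .
\end{equation}
For unit weights and $|K|\le k$, this rounds the outlier relaxation with a loss of $\beta$. General weights give lotteries.

\begin{lemma}\label{lem:lottery}
Fix $\beta$, an integer $k'$ and a rational $\gamma\in(0,1]$. Suppose that for all weights $w$ there is a set $K$ with $|K|\le k'$ and $w(\Cov_\beta(K))\ge\gamma\,w\cdot p$. Then some lottery over sets of at most $k'$ facilities has $\Pr[v\in\Cov_\beta(K)]\ge\gamma p_v$ for all $v$. If $K$ can be found in polynomial time, then so can the lottery.
\end{lemma}
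\begin{proof}
Consider the system, in real variables $w$ and $z$,
\[
w\ge0,\qquad \gamma\,w\cdot p\ge z+1,\qquad w(\Cov_\beta(K))\le z\quad\text{for all }K\text{ with }|K|\le k'.
\]
The hypothesis extends to real $w\ge0$ by scaling and continuity, so the system is infeasible. By Farkas' lemma, a convex combination of the indicator vectors of the sets $\Cov_\beta(K)$ is at least $\gamma p$ in every coordinate. This is the lottery. An algorithm for finding $K$ is a separation oracle for the system. The ellipsoid method therefore finds polynomially many sets $K$ that already make it infeasible, and a linear program over these sets gives the combination.
\end{proof}

\paragraph{Groups and Payments.}
A \emph{group} $G$ consists of a \emph{center} $c_G\in F$ and a nonempty set of members from $C_{c_G}$; we also write $G$ for the member set. A \emph{packing} is a family of pairwise disjoint groups, and $c(\cI)$ denotes the set of centers of a family $\cI$. By the triangle inequality,
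\begin{equation}\label{eq:overlap}
d(v,c_G)\le r_v+2r_u\qquad\text{whenever $v$ is a neighbor of some $u\in G$.}
\end{equation}

We regard $w_v$ as the budget of client $v$. For a \emph{quota} $\lambda\ge0$, a vector of payments $\alpha$ is \emph{$\lambda$-feasible} if $0\le\alpha_v\le w_v$ for every client and $\alpha(C_f)\le\lambda$ for every facility. Client $v$ is \emph{solvent} if $\alpha_v<w_v$, and \emph{exhausted} otherwise.

\begin{lemma}\label{lem:account}
Let $\alpha$ be $\lambda$-feasible, let $\cI$ be a packing, and let $\beta\ge1$. If $K\supseteq c(\cI)$ and every solvent client lies in $\Cov_\beta(K)$, then
\[
w(\Cov_\beta(K))\ \ge\ w\cdot p+\sum_{G\in\cI}\alpha(G)-\lambda k .
\]
\end{lemma}
\begin{proof}
Let $E=\sum_v(w_v-\alpha_v)$. Since $p_v\le1$ and $p_v\le x(F_v)$,
\[
w\cdot p\le E+\sum_v\alpha_v\,x(F_v)=E+\sum_fx_f\,\alpha(C_f)\le E+\lambda k.
\]
The set $\Cov_\beta(K)$ contains all solvent clients and all members of the disjoint groups in $\cI$. Its weight is therefore at least $E+\sum_{G\in\cI}\alpha(G)$.
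\end{proof}
So \eqref{eq:goal} follows once we have exactly $k$ disjoint groups that each pay $\lambda$ and whose centers serve the solvent clients. When $\lambda=0$, fewer groups will also do.

\paragraph{Paper Organization.}
Section~\ref{sec:warmup} proves~\eqref{eq:goal} for $\beta=3$ with $k+1$ facilities. Section~\ref{sec:exact} proves it with $k$ facilities and shows that $3$ is optimal. Section~\ref{sec:chain} gives the polynomial-time algorithm for $\beta=2+\sqrt5$.

\section{Warm-up: Stretch Three with One Extra Facility}\label{sec:warmup}

\begin{theorem}\label{thm:extra}
For all weights $w$, one can find in polynomial time a set $K$ of at most $k+1$ facilities with $w(\Cov_3(K))\ge w\cdot p$.
\end{theorem}

Number the clients $1,\dots,n$ so that $r_1\le\dots\le r_n$. For $v\in C_f$, let $G(f,v)$ be the group with center $f$ and members $\{u\in C_f:u\le v\}$. In \OC, the clients take turns, and each pays as much as her budget and the quota permit.

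\begin{algorithm}[H]
\caption{\OC}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Weights $w$, quota $\lambda$
\STATE \textbf{Output:} Payments $\alpha^\lambda$ and a family of groups $\cG^\lambda$
\FOR{$v=1$ \textbf{to} $n$}
\STATE $\alpha^\lambda_v\leftarrow\min\big\{w_v,\ \min_{f\in F_v}\big(\lambda-\alpha^\lambda(G(f,v)\setminus\{v\})\big)\big\}$
\ENDFOR
\STATE $\cG^\lambda\leftarrow\{G(f,v):\alpha^\lambda(G(f,v))=\lambda\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:oc}
The following hold for all $\lambda,\mu\ge0$.
\begin{itemize}
\item[(a)] The vector $\alpha^\lambda$ is $\lambda$-feasible, and every solvent client $v$ has a group $G(f,v)\in\cG^\lambda$.
\item[(b)] If a group $H$ intersects $G(f,v)$, then $d(v,c_H)\le3r_v$.
\item[(c)] The map $\lambda\mapsto\alpha^\lambda$ is continuous and piecewise affine with finitely many pieces. Moreover, $\sum_v|\alpha_v^\lambda-\alpha_v^\mu|\le(2^n-1)|\lambda-\mu|$.
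\end{itemize}
\end{lemma}
\begin{proof}
By induction on $v$, all payments are nonnegative and every $G(f,v)$ pays at most $\lambda$. If $v$ is solvent, then a facility attaining the inner minimum has $\alpha^\lambda(G(f,v))=\lambda$. This proves (a). For (b), a common member $u$ is a neighbor of $v$ with $r_u\le r_v$, and we apply~\eqref{eq:overlap}. For (c), each payment is a minimum of finitely many affine functions of $\lambda$ and the earlier payments. The differences $\Delta_v=|\alpha_v^\lambda-\alpha_v^\mu|$ satisfy $\Delta_v\le|\lambda-\mu|+\sum_{u<v}\Delta_u$, and hence $\Delta_v\le2^{v-1}|\lambda-\mu|$.
\end{proof}

We say that a family $\cJ$ \emph{meets} a family $\cG$ if every group of $\cG$ intersects a group of $\cJ$. For example, an inclusion-maximal packing in $\cG$ meets $\cG$. By parts (a) and (b), if $\cJ$ meets $\cG^\lambda$, then $\Cov_3(c(\cJ))$ contains every client who is solvent under $\alpha^\lambda$. The groups of $\cJ$ may come from a run with a different quota.

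\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Let $\cI^\lambda$ be a maximal packing in $\cG^\lambda$, chosen by a fixed greedy rule. If $|\cI^0|\le k$, then Lemma~\ref{lem:account} with $\lambda=0$ finishes the proof. Otherwise, let $Q$ be a common denominator of the entries of $x$. Since $\cI^\lambda$ is empty for $\lambda=w(C)+1$, polynomially many bisection steps find $\mu<\lambda$ with
\[
|\cI^\mu|>k\ge|\cI^\lambda|\qquad\text{and}\qquad \lambda-\mu<\frac1{2^nkQ}.
\]
Write $\cA=\cI^\lambda$ and start with $\cI=\cI^\mu$. For each $G\in\cA$ in turn, do the following.
\begin{enumerate}
\item As long as some group of $\cG^\lambda$ is disjoint from all groups in $\cI\cup\{G\}$, add one such group to $\cI$.
\item If $|\cI|=k$, stop the whole procedure and set $\cJ=\cI\cup\{G\}$.
\item If a group of $\cI\setminus\{G\}$ intersects $G$, delete one such group and go back to step 1. Otherwise, put $G$ in $\cI$ and proceed to the next group of $\cA$.
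\end{enumerate}
The family $\cI$ remains a packing. Groups are deleted singly and only when $|\cI|>k$, so $|\cI|\ge k$ throughout. Each $G$ causes at most $n$ deletions, and no group of $\cA$ is deleted because $\cA$ is a packing. Hence, if the procedure never stops in step 2, it ends with $\cA\subseteq\cI$. In that case, delete groups of $\cI\setminus\cA$ until $|\cI|=k$, and set $\cJ=\cI$.

In both cases, $\cI$ is a packing of $k$ groups, and $\cJ\supseteq\cI$ has at most $k+1$ groups and meets $\cG^\lambda$. Every $H\in\cI$ belongs to $\cG^\mu\cup\cG^\lambda$, so Lemma~\ref{lem:oc}(c) gives $\alpha^\lambda(H)\ge\lambda-2^n(\lambda-\mu)$. By Lemma~\ref{lem:account}, the set $K=c(\cJ)$ satisfies
\[
w(\Cov_3(K))\ge w\cdot p-2^nk(\lambda-\mu)>w\cdot p-1/Q.
\]
Both $w(\Cov_3(K))$ and $w\cdot p$ are integer multiples of $1/Q$, so the theorem follows.
\end{proof}

\section{Stretch Three with Exactly $k$ Facilities}\label{sec:exact}

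The extra facility in Theorem~\ref{thm:extra} arises because inserting one group can displace many others. We now show that at the right quota, no group ever has to be forced in.

\begin{theorem}\label{thm:exact}
For all weights $w$, there is a set $K$ of at most $k$ facilities with $w(\Cov_3(K))\ge w\cdot p$.
\end{theorem}

The quota we use is the largest one that $k$ disjoint groups can still pay. We compare the run at this quota with the runs just above it. The next lemma says that the groups which survive a small increase already account for every solvent client.

\begin{lemma}\label{lem:survive}
For every $\lambda\ge0$, there are $\lambda'>\lambda$ and a family $\cG^+\subseteq\cG^\lambda\cap\cG^{\lambda'}$ such that every client $v$ who is solvent under $\alpha^\lambda$ has a group $G(f,v)\in\cG^+$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:oc}(c), we can choose $\lambda'>\lambda$ so that $\mu\mapsto\alpha^\mu$ is affine on $[\lambda,\lambda']$ and every client who is solvent at $\lambda$ stays solvent on this interval. Let $\cG^+$ consist of the groups that lie in $\cG^\mu$ for all $\mu\in[\lambda,\lambda']$.

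Let $v$ be solvent at $\lambda$. By Lemma~\ref{lem:oc}(a), every $\mu$ in the interval is a zero of one of the affine functions $\mu\mapsto\alpha^\mu(G(f,v))-\mu$, where $f\in F_v$. There are finitely many such functions, so one of them has two zeros and vanishes on the entire interval. Its group is in $\cG^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
Let $\Lambda$ be the set of quotas $\lambda\ge0$ for which $\cG^\lambda$ contains a packing of $k$ groups. If $0\notin\Lambda$, then a maximal packing in $\cG^0$ has fewer than $k$ groups, and Lemmas~\ref{lem:oc} and~\ref{lem:account} with $\lambda=0$ give the result. So assume that $0\in\Lambda$.

The set $\Lambda$ is bounded above by $w(C)$. It is also closed: there are finitely many packings of groups $G(f,v)$, and by continuity each of them is contained in $\cG^\lambda$ for a closed set of quotas. Let $\lambda=\max\Lambda$, and take $\lambda'$ and $\cG^+$ from Lemma~\ref{lem:survive}. Since $\lambda'\notin\Lambda$, every packing in $\cG^+$ has fewer than $k$ groups.

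We maintain a pool of groups and a packing $\cI$ that is maximal in the pool. Initially the pool is $\cG^\lambda$, and we choose $\cI$ with $|\cI|\ge k$. We then remove the groups of $\cG^\lambda\setminus\cG^+$ from the pool, one at a time. Whenever the removed group is in $\cI$, we delete it from $\cI$ and extend what remains to a maximal packing in the current pool. Each step decreases $|\cI|$ by at most one. At the end the pool is $\cG^+$, so $|\cI|<k$. It follows that $|\cI|=k$ either initially or after some step.

At that moment $\cI$ is maximal in a pool that contains $\cG^+$, so it meets $\cG^+$. By Lemmas~\ref{lem:survive} and~\ref{lem:oc}(b), every client who is solvent under $\alpha^\lambda$ lies in $\Cov_3(c(\cI))$. Each of the $k$ groups in $\cI$ belongs to $\cG^\lambda$ and so pays exactly $\lambda$. Lemma~\ref{lem:account} now gives $w(\Cov_3(c(\cI)))\ge w\cdot p$.
\end{proof}

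\subsection{Lotteries and Tightness}

\begin{corollary}\label{cor:dominance}
For every fractional selection $x$ and every finite set $V$ of points, there is a lottery over sets $K$ of exactly $k$ facilities such that $\Pr[f\in K]=x_f$ for all $f\in F$, and
\[
\Pr[d(v,K)\le3r]\ \ge\ \min\Big\{1,\sum_{f:\,d(v,f)\le r}x_f\Big\}\qquad\text{for all $v\in V$ and $r\ge0$.}
\]
\end{corollary}
\begin{proof}
For every $v\in V$ and $f\in F$, place a client of radius $d(v,f)$ at $v$. Also place a client of radius $0$ at every facility. Apply Theorem~\ref{thm:exact} and Lemma~\ref{lem:lottery}. The first clients give the inequality at every $r$ where its right side increases, and hence at all $r$. The others give $\Pr[f\in K]\ge x_f$ for all $f$. As $|K|\le k=x(F)$, these are equalities, and $|K|=k$ with probability one.
\end{proof}

For instance, let $F=V$ be a population of $N$ people and let $x_f=k/N$. We obtain a panel of size $k$ on which everyone is equally likely to sit. Any $s$ people whose pairwise distances are at most $\Delta$ each have a panelist within $3\Delta$ with probability at least $\min\{1,sk/N\}$. Groups too small for a guaranteed seat, which~\cite{KM26} serves over time, thus get a proportional chance in a single draw.

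\begin{corollary}\label{cor:eps}
For every fixed $\varepsilon\in(0,1)$, one can compute in polynomial time a lottery over sets of $k$ facilities with $\Pr[v\in\Cov_3(K)]\ge(1-\varepsilon)p_v$ for all $v$.
\end{corollary}
\begin{proof}
We may assume that $\varepsilon$ is rational, and we apply Lemma~\ref{lem:lottery}. If $k<1/\varepsilon$, try all sets of $k$ facilities; one of them satisfies~\eqref{eq:goal} by Theorem~\ref{thm:exact}. Otherwise, take the set from Theorem~\ref{thm:extra}. If it has $k+1$ facilities, drop the one whose removal loses the least covered weight. The loss is at most a fraction $1/(k+1)<\varepsilon$. Sets with fewer than $k$ facilities can be padded.
\end{proof}

The lower bound uses the standard set-cover construction (compare~\cite{HS86,HLPST19}).

\begin{proposition}\label{prop:tight}
For every $\beta<3$ and $\gamma>1-1/e$, there is an instance with $p_v=1$ for all $v$ in which $|\Cov_\beta(K)|<\gamma n$ for every set $K$ of $k$ facilities. The integrality gaps of priority $k$-supplier and priority $k$-center with outliers are both exactly $3$.
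\end{proposition}
\begin{proof}
For $k,s\ge2$, take $ks$ facilities and one client of radius $1$ for each set of $s$ facilities. Join each client to her $s$ facilities by unit edges and use the shortest-path metric. Every other facility is at distance at least $3$ from her. The selection $x_f=1/s$ gives $p_v=1$. For any $k$ facilities, the fraction of clients adjacent to none of them is
\[
\prod_{j=0}^{k-1}\frac{ks-s-j}{ks-j}.
\]
This is positive and tends to $(1-1/k)^k$ as $s\to\infty$. Taking $k$ large proves the first claim, and taking $m=n$ gives a gap of at least $3$ for the supplier problem.

For the center problem, let every vertex of this graph be both a client and a facility. Give the original facilities radius $1/3$, and set $m=k+\binom{ks}{s}$. The same $x$ has $\sum_vp_v=m$. At a stretch below $3$, an original facility is covered only by itself. To cover $m$ vertices, we would have to open $k$ original facilities that cover all the original clients, which is impossible. Theorem~\ref{thm:exact} gives the matching upper bounds.
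\end{proof}

\section{Exactly $k$ Facilities in Polynomial Time}\label{sec:chain}

The proof of Theorem~\ref{thm:exact} does not show how to find its quota efficiently. One could raise $\lambda$ from zero and update a packing along the way, but we have no polynomial bound on the number of pieces of $\alpha^\lambda$. When a client pays more, her larger neighbors must pay less, their larger neighbors may pay more, and so on.

In this section payments never decrease. We give up the strict order on radii and use the shrinking-radius rule of~\cite{KM26} in its place. A client with a much smaller solvent neighbor does not pay yet. She is served through that neighbor, who may in turn be served through a much smaller one, and the distances along this chain form a geometric series. Neighbors with comparable radii may pay in either order. Balancing the two losses gives the golden ratio as the threshold.

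\begin{theorem}\label{thm:chain}
For all weights $w$, one can find in polynomial time a set $K$ of at most $k$ facilities with $w(\Cov_\beta(K))\ge w\cdot p$, where $\beta=2+\sqrt5$. If no two radii satisfy $r_v<r_u<2r_v$, the same holds with $\beta=3$.
\end{theorem}

\paragraph{Description of the Algorithm.}
\CC\ keeps a quota, a vector of payments, and a packing in which every group has one member designated as its \emph{leader}. It alternates between two phases. In the first, the solvent client of smallest radius who is not yet served increases her payment. If the quota stops her before her budget does, she opens a group and leads it. If more than $k$ groups are present once all solvent clients are served, the second phase raises the quota. The leaders pay for the increase, and one group is dissolved when its leader has nothing left.

\begin{algorithm}[H]
\caption{\CC}
\begin{algorithmic}[1]
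\STATE \textbf{Input:} Weights $w$, number of facilities $k$, stretch $\beta$
\STATE \textbf{Output:} A set of at most $k$ facilities
\STATE $\lambda\leftarrow0$, $\alpha\leftarrow0$, $\cI\leftarrow\emptyset$
\LOOP
\STATE \textbf{---Phase 1: Serve the Solvent Clients---}
\WHILE{some solvent client is outside $\Cov_\beta(c(\cI))$}
\STATE Select such a client $v$ with the smallest radius\label{line:select}
\STATE Increase $\alpha_v$ by $\min\{w_v-\alpha_v,\ \min_{f\in F_v}(\lambda-\alpha(C_f))\}$
\IF{$v$ is still solvent}
\STATE Choose $f\in F_v$ with $\alpha(C_f)=\lambda$
\STATE Add to $\cI$ the group $\{v\}\cup\{u\in C_f:\alpha_u>0\}$, with center $f$ and leader $v$
\ENDIF
\ENDWHILE
\STATE \textbf{if} $|\cI|\le k$ \textbf{then return} $c(\cI)$
\STATE \textbf{---Phase 2: Raise the Quota---}
\STATE $\delta\leftarrow\min\{w_v-\alpha_v: v\text{ leads a group of }\cI\}$
\STATE Add $\delta$ to $\lambda$ and to the payment of every leader of a group of $\cI$
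\STATE Remove from $\cI$ exactly one group whose leader is exhausted
\ENDLOOP
\end{algorithmic}
\end{algorithm}

Call a client \emph{touched} once she has been selected in line~\ref{line:select}. Only touched clients pay or lead, so every member of a group is touched. The next two lemmas assume that $\beta$ is as in Theorem~\ref{thm:chain}. They are proved together by induction over the execution; in particular, all increases made so far are nonnegative.

\begin{lemma}\label{lem:radius}
At any time, if $u$ is touched and $v$ is a solvent neighbor of $u$, then $r_v+2r_u\le\beta r_v$.
\end{lemma}
\begin{proof}
This is clear if $r_u\le r_v$, because $\beta\ge3$. Suppose that $r_v<r_u$, and let $K$ be the set of centers at the moment when $u$ was first selected. Payments do not decrease, so $v$ was solvent then. Since $u$ was selected ahead of $v$, we had $d(v,K)\le\beta r_v$. Therefore
\[
\beta r_u<d(u,K)\le d(u,v)+d(v,K)\le r_u+r_v+\beta r_v,
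\qquad\text{so}\qquad r_u<\frac{\beta+1}{\beta-1}\,r_v .
\]
For $\beta=2+\sqrt5$ we have $\frac{\beta+1}{\beta-1}=\frac{1+\sqrt5}2=\frac{\beta-1}2$, which gives the claim. For $\beta=3$ we get $r_v<r_u<2r_v$, which is excluded by assumption.
\end{proof}

\begin{lemma}\label{lem:invariant}
The algorithm maintains the following properties.
\begin{itemize}
\item[(a)] The vector $\alpha$ is $\lambda$-feasible.
\item[(b)] The family $\cI$ is a packing, and $\alpha(G)=\lambda$ for every $G\in\cI$.
\item[(c)] No two leaders of groups in $\cI$ are neighbors.
\end{itemize}
\end{lemma}
\begin{proof}
All three properties hold initially. Suppose that $v$ is selected in Phase 1. Then $v$ has no neighbor $u$ in any group $G\in\cI$. Indeed, such a $u$ would be touched, so \eqref{eq:overlap} and Lemma~\ref{lem:radius} would give $d(v,c_G)\le\beta r_v$, contrary to the choice of $v$. As $v$ is her own neighbor, she belongs to no group of $\cI$. Increasing $\alpha_v$ therefore preserves (b), and the size of the increase preserves (a).

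If $v$ opens a group, that group pays $\alpha(C_f)=\lambda$. All its members are neighbors of $v$, so it is disjoint from the existing groups. Each existing leader is a member of an existing group, so none of them is a neighbor of $v$. Hence (b) and (c) continue to hold.

In Phase 2, each set $C_f$ contains at most one leader by (c). So $\alpha(C_f)$ grows by at most $\delta$, and by the choice of $\delta$ no budget is exceeded. This preserves (a). Each group contains its own leader and no other, so its payment grows by exactly $\delta$, which preserves (b). Removing a group harms none of the properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
A leader cannot be selected while her group is in $\cI$, because she is covered. She cannot be selected afterwards, because she is exhausted. Thus at most $n$ groups are ever opened, and Phase 2 runs at most $n$ times. Each iteration of Phase 1 exhausts a client or opens a group, so there are at most $2n$ such iterations in total. All payments and quotas are integers between $0$ and $w(C)$. The running time is therefore polynomial.

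When the algorithm returns, every solvent client lies in $\Cov_\beta(c(\cI))$. If Phase 2 has never run, then $\lambda=0$. Otherwise, the last run of Phase 2 began with more than $k$ groups and removed one, and the following Phase 1 only added groups, so $|\cI|=k$. In both cases Lemma~\ref{lem:invariant} gives $\sum_{G\in\cI}\alpha(G)=\lambda k$, and Lemma~\ref{lem:account} completes the proof.
\end{proof}

\begin{corollary}
Priority $k$-supplier with outliers has a polynomial-time $(2+\sqrt5)$-approximation. Chance $k$-coverage can be solved with stretch $2+\sqrt5$ in polynomial time. The lottery of Corollary~\ref{cor:dominance} can be computed in polynomial time if $3$ is replaced by $2+\sqrt5$.
\end{corollary}
\begin{proof}
For the first claim, run \CC\ with unit weights and radii $tr_v$ for each ratio $t$ of the form $d(u,f)/r_u$. Return the solution for the smallest $t$ at which it covers $m$ clients with stretch $2+\sqrt5$. By Theorem~\ref{thm:chain}, this $t$ is at most the optimum. The other claims follow from Lemma~\ref{lem:lottery} and the proof of Corollary~\ref{cor:dominance}.
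\end{proof}

Approximating $k$-supplier within a factor below $3$ is NP-hard~\cite{HS86}. By Theorem~\ref{thm:exact}, the relaxation estimates the optimal \emph{value} within this factor in polynomial time. What remains is to find a matching solution efficiently.

\begin{openq}
For arbitrary radii, can the set $K$ of Theorem~\ref{thm:exact} be found in polynomial time?
\end{openq}

\section{Conclusion}
Individual radii and partial coverage together require the same stretch, $3$, as each does alone. The proof treats a facility as something a group of clients buys at a common quota, and it uses overlaps between groups to move across quotas while losing at most one group at a time. Letting chains of shrinking radii replace the exact order of the clients makes this movement efficient, at stretch $2+\sqrt5$.

Our arguments rely on there being a single quota. It would be interesting to know whether stretch $3$ is still enough when the open facilities must be independent in a matroid, where different facilities would carry different prices.

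\end{document}
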